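\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathscr O}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Cpt}{\mathbf{Cpt}}
\newcommand{\Fuj}{\mathbf{Fuj}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}
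\newtheorem*{Examples}{Examples}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Galois conjugation and reconstruction for compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of a compact complex manifold is remembered by its category of coherent sheaves. A projective manifold is remembered up to an automorphism of $\C$. We show that every compact twistor space is determined by its $\C$-linear category of coherent sheaves, and that for the twistor space of a hyperbolic $4$-manifold the bare category also determines the topology of $\C$. Consequently, Galois conjugation of projective varieties extends to compact complex spaces only for the identity and complex conjugation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex space, with category of coherent sheaves $\Coh(X)$, and let $\sigma$ be an automorphism of the field $\C$. Call an additive functor $\Phi$ between $\C$-linear categories \emph{$\sigma$-linear} if $\Phi(cf)=\sigma(c)\Phi(f)$ for all scalars $c$ and morphisms $f$.

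When $X$ is projective, applying $\sigma$ to its equations produces the conjugate scheme $X^\sigma$, and GAGA supplies a $\sigma$-linear equivalence
$$\Coh(X)\to\Coh(X^\sigma).$$
A general compact complex space has no equations to conjugate, but it still makes sense to ask for such an equivalence.

\begin{definition}
A \emph{$\sigma$-conjugate} of $X$ is a compact complex space $Y$ for which there is a $\sigma$-linear equivalence $\Coh(X)\to\Coh(Y)$.
\end{definition}

We require no compatibility with tensor products or with morphisms of spaces. Our subject is the existence and uniqueness of conjugates.

\begin{question}
For which $\sigma$ does every compact complex manifold have a $\sigma$-conjugate? Which non-algebraic manifolds are determined by their categories of coherent sheaves?
\end{question}

\begin{Examples}
(1) Every $X$ has conjugates under the two continuous automorphisms of $\C$, namely $X$ and its complex conjugate $\overline X$.

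(2) By Gabriel's theorem \cite{gabriel}, a Noetherian scheme is determined by its coherent sheaves. Calabrese and Groechenig \cite{cg} extended this to separated algebraic spaces, which in analytic terms covers the Moishezon spaces.

(3) Beyond that range Gabriel's theorem can fail. Verbitsky \cite{verbitsky} showed that the category of coherent sheaves on a K3 surface, or on a complex torus of even dimension, does not depend on the complex structure so long as the latter is generic.
\end{Examples}

\begin{convention}
An automorphism of $\C$ is \emph{wild} if it is neither the identity nor complex conjugation.
\end{convention}

The third example suggests that a manifold far from algebraic geometry has too few sheaves to be recognized, and hence that conjugates might be plentiful. For twistor spaces the opposite happens. Theorem \ref{T:main-rec} says that all of them satisfy Gabriel's theorem, and that some are determined up to complex conjugation by the category alone, with no linear structure given. Theorem \ref{T:main-conj} answers the first question: no wild automorphism will do.

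For non-compact spaces there is a classical result of this kind. An abstract isomorphism between the rings of holomorphic functions on two open Riemann surfaces is automatically linear or antilinear, by work of Bers \cite{bers} and Nakai \cite{nakai}; see Iss'sa \cite{issa} for Stein spaces. Those arguments use a large supply of transcendental functions. On a compact manifold the meromorphic functions form a finitely generated field, which cannot detect the topology of $\C$.

What replaces them is the non-compactness of spaces of curves. On the twistor space of a hyperbolic $4$-manifold, the rational curves of minimal degree through a point have tangent directions forming a nonempty open subset of a ball in $\PP^2$. This subset can be read off from the category, and a wild automorphism cannot carry it to an open set. The same curves then let us pass from formal neighborhoods of points, which the category sees directly, to actual neighborhoods.

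We also treat the category of all compact complex spaces. Mochizuki \cite{mochizuki} and van Dobben de Bruyn \cite{vddb} showed that equivalences between categories of schemes come from isomorphisms of the bases, so that over $\C$ the autoequivalences are exactly the Galois conjugations. We show that the wild ones have no analytic counterpart.

\subsection{Notation and basic definitions}

Complex spaces are Hausdorff and may be non-reduced. A \emph{manifold} is a connected complex manifold, except when we speak of the real manifold underlying a twistor construction. A \emph{curve} is a reduced and irreducible compact space of dimension one. We write $\C_x$ for the skyscraper sheaf at $x$, and $\wh I_{Z,x}\subset\wh\OO_{X,x}$ for the completed ideal of a closed subspace $Z$. A closed subspace is determined by its completed ideals. For a finite local $\C$-algebra $A$ we put $X_A=X\times\Spec A$.

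The category of compact complex spaces is denoted $\Cpt$. The full subcategory of spaces whose reduction is in Fujiki's class $\mathcal C$ is denoted $\Fuj$; it contains all compact K\"ahler manifolds.

A \emph{family of smooth curves} in $X$ over a manifold $T$ is a closed submanifold $\ms C\subset T\times X$ such that $\ms C\to T$ is a submersion whose fibers $C_t$ are curves.

\begin{defn}
Let $X$ be a compact manifold. A smooth curve $C\subset X$ is \emph{mobile at} $y\in C$ if it is a member $C_0$ of a family of smooth curves, all passing through a common point $x$, for which $\ms C\to X$ is a submersion at $(0,y)$. We call $X$ \emph{woven} if every reduced point $y\in X$ is the scheme-theoretic intersection of finitely many curves that are mobile at $y$.
\end{defn}

\begin{defn}
A \emph{quasi-line} in an $n$-dimensional manifold, $n\geq2$, is a smooth rational curve with normal bundle $\OO(1)^{\oplus(n-1)}$.
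\end{defn}

\begin{remark}\label{R:kodaira}
Let $C\subset X$ be a smooth curve with normal bundle $N$, and let $x\in C$ satisfy $H^1(C,N(-x))=0$. Then $C$ lies in a family of smooth curves through $x$ whose base has tangent space $H^0(C,N(-x))$ at $C$. This is Kodaira's theorem \cite{kodaira}, applied to the strict transform of $C$ on the blow-up at $x$. The derivative of the map sending a member to its tangent direction at $x$ is evaluation of sections of $N(-x)$ at $x$.
\end{remark}

\begin{lem}\label{L:woven}
A compact manifold $X$ of dimension $n\geq2$ is woven if it is projective, or if each of its points lies on a smooth rational curve with ample normal bundle.
\end{lem}

\begin{proof}
In the projective case, take general complete intersections of $n-1$ hypersurfaces of large degree through $y$ and a second point $x$. Moving the hypersurfaces with $x$ fixed shows that these curves are mobile at $y$. As $x$ and the hypersurfaces vary, they have no common tangent at $y$ and no other common point.

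In the other case, let $C\ni y$ be a smooth rational curve with ample normal bundle $N$. For any $x\in C$, the bundle $N(-x)$ is globally generated and has no $H^1$. Remark \ref{R:kodaira} with $x\neq y$ shows that $C$ is mobile at $y$. Now take $x=y$. The nearby members of the resulting family again have ample normal bundle, so they too are mobile at $y$. By global generation, one of them has a different tangent at $y$, and any other given point of $C$ is missed by one of them. Finitely many therefore cut out $y$.
\end{proof}

\subsection{Summary of results}

In Section \ref{S:formal} we extract from $\Coh(X)$ the points of $X$, their formal neighborhoods, and the closed subspaces together with their infinitesimal deformations. In Section \ref{S:analytic} we recover analytic information from these data; the detailed statements are in Section \ref{S:analytic-summary}. They have the following two consequences.

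\begin{thm}\label{T:main-conj}
For an automorphism $\sigma$ of $\C$, the following are equivalent.
\begin{enumerate}
\item $\sigma$ is the identity or complex conjugation.
\item Every compact complex surface has a $\sigma$-conjugate.
\item Every simply connected compact complex threefold has a $\sigma$-conjugate.
\item The twistor space of at least one compact oriented hyperbolic $4$-manifold has a $\sigma$-conjugate.
\item The functor $X\mapsto X^\sigma$ on projective schemes extends to an autoequivalence of $\Cpt$.
\end{enumerate}
\end{thm}

Curves are projective, so the dimension in (2) cannot be lowered.

\begin{thm}\label{T:main-rec}
Let $X$ be one of the following:
\begin{enumerate}
\item the twistor space of a compact anti-self-dual $4$-manifold;
\item the twistor space of a compact quaternionic, for instance hyperk\"ahler, manifold;
\item any compact manifold of dimension at least two covered by smooth rational curves with ample normal bundle.
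\end{enumerate}
If $Y$ is a compact complex space and $\Coh(Y)$ is $\C$-linearly equivalent to $\Coh(X)$, then $Y\cong X$.

If $X$ is the twistor space of a compact oriented hyperbolic $4$-manifold and $\Coh(Y)$ is merely equivalent to $\Coh(X)$, then $Y\cong X$ or $Y\cong\overline X$.
\end{thm}

Already the first class reaches far outside algebraic geometry. Every finitely presented group is the fundamental group of one of its members, by Taubes \cite{taubes}, while the Moishezon members are simply connected, by Campana \cite{campana}.

\section{Formal reconstruction}\label{S:formal}

Throughout this section $X$ is a compact manifold, $Y$ is a compact complex space, and
$$\Phi:\Coh(X)\to\Coh(Y)$$
is an equivalence. Any equivalence of abelian categories is additive and exact. The arguments here are analytic versions of Gabriel's, with completed local rings taking the place of affine open sets.

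\subsection{Summary of results}

\begin{thm}\label{T:formal}
The space $Y$ is a manifold of the same dimension as $X$, and $\Phi$ is $\sigma$-linear for a unique $\sigma\in\Aut(\C)$. There are a bijection $\phi:X\to Y$ and $\sigma$-linear ring isomorphisms $\phi_x:\wh\OO_{X,x}\to\wh\OO_{Y,\phi(x)}$ with the following properties.
\begin{enumerate}
\item $\Phi(\C_x)\cong\C_{\phi(x)}$ for all $x$.
\item There is a bijection $Z\mapsto Z'$ from closed subspaces of $X$ to closed subspaces of $Y$ such that $\phi_x(\wh I_{Z,x})=\wh I_{Z',\phi(x)}$ for all $x$.
\item If $\sigma=\id$ and $A$ is a finite local $\C$-algebra, then (2) also holds for closed subspaces of $X_A$ and $Y_A$, with $\phi_x\otimes\id_A$ in place of $\phi_x$.
\item If $C\subset X$ is a curve, there is an isomorphism $C^\sigma\cong C'$ taking the conjugate of the conormal sheaf of $C$ to the conormal sheaf of $C'$.
\end{enumerate}
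\end{thm}

The formula in (2) shows that $Z'$ has underlying set $\phi(Z)$, and that $Z\mapsto Z'$ respects inclusions, intersections, products of ideals, dimension and smoothness. Since $Y$ is a compact manifold, the theorem applies equally to a quasi-inverse of $\Phi$. Nothing is claimed here about continuity of $\phi$ or $\sigma$.

\subsection{Points and scalars}

\begin{lem}\label{L:points}
There are a bijection $\phi$ satisfying Theorem \ref{T:formal}(1) and ring isomorphisms $\phi_x$ such that
\begin{equation}\label{E:center}
\Phi(f\cdot\id_M)=\phi_x(f)\cdot\id_{\Phi(M)}
\end{equation}
for every $f\in\wh\OO_{X,x}$ and every coherent sheaf $M$ supported at $x$.
\end{lem}

\begin{proof}
A nonzero coherent sheaf surjects onto $\C_x$ for each $x$ in its support. Hence the simple objects are the $\C_x$, which gives $\phi$. The objects of finite length with all composition factors $\C_x$ form the category of finite length $\wh\OO_{X,x}$-modules. An endomorphism of the identity functor of this category amounts to a compatible system of endomorphisms of the modules $\wh\OO_{X,x}/\mathfrak m_x^k$. These endomorphisms therefore form the ring $\wh\OO_{X,x}$. The same holds on $Y$, and $\Phi$ identifies the two rings.
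\end{proof}

\begin{lem}\label{L:scalars}
The space $Y$ is a manifold of the same dimension as $X$, the sheaf $\Phi(\OO_X)$ is invertible, and $\Phi$ is $\sigma$-linear for a unique $\sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{L:points}, the completed local rings of $Y$ are regular of dimension $\dim X$, so $Y$ is smooth. Put $L=\Phi(\OO_X)$. For each $y$, the group $\Hom(L,\C_y)$ has dimension one over $\End(\C_y)$. Thus $L$ has constant fiber dimension one on a reduced space, and is invertible. The ring $H^0(Y,\OO_Y)=\End(L)$ is isomorphic to $\End(\OO_X)=\C$. So $Y$ is connected, and the rule $\Phi(c\cdot\id_{\OO_X})=\sigma(c)\cdot\id_L$ defines an automorphism $\sigma$ of $\C$.

Fix $c$. Transporting multiplication by $c$ through $\Phi$ and subtracting $\sigma(c)$ gives an endomorphism $z$ of the identity functor of $\Coh(Y)$ that vanishes on $L$. Every sheaf of finite length is a quotient of a sum of copies of $L$, so $z$ vanishes on these as well. For any coherent $F$, the image of $z_F$ then has stalk contained in $\bigcap_k\mathfrak m_y^kF_y=0$ at each $y$. Hence $z=0$.
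\end{proof}

By \eqref{E:center}, each $\phi_x$ is $\sigma$-linear. Tensoring with $L^{-1}$ changes none of $\phi$, $\phi_x$ and $\sigma$, so from now on we fix an identification $\Phi(\OO_X)=\OO_Y$.

\subsection{Subspaces and their deformations}

We need Gabriel's theorem in the following form: a $\C$-linear equivalence between the categories of coherent sheaves on two projective $\C$-schemes that preserves the structure sheaf is isomorphic to pushforward along an isomorphism. This follows from \cite[\S4]{cg} on passing to ind-objects.

\begin{proof}[Proof of Theorem \ref{T:formal}]
Only (2), (3) and (4) remain. We begin with (3). A coherent sheaf on $X_A$ is a coherent sheaf $F$ on $X$ with a $\C$-algebra map $A\to\End(F)$. So $\Phi$ induces an equivalence $\Coh(X_A)\to\Coh(Y_A)$ taking $\OO_X\otimes A$ to $\OO_Y\otimes A$. Closed subspaces correspond to quotients of the structure sheaf, and we define $Z'$ by $\OO_{Z'}=\Phi(\OO_Z)$. By Krull's theorem, $\wh I_{Z,x}$ is the intersection of the annihilators in $\wh\OO_{X,x}\otimes A$ of the coherent quotients of $\OO_Z$ supported at $x$. By \eqref{E:center}, the map $\phi_x\otimes\id_A$ takes these annihilators to the corresponding ones for $Z'$. This proves (3). With $A$ omitted, the argument does not use linearity, and proves (2).

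For (4), note that a coherent sheaf on $X$ is an $\OO_C$-module exactly when, for every $x$, its coherent quotients supported at $x$ are killed by $\wh I_{C,x}$. Thus $\Phi$ restricts to a $\sigma$-linear equivalence $\Coh(C)\to\Coh(C')$ preserving the structure sheaf. Compact spaces of dimension one are projective, so GAGA and Gabriel's theorem show that this equivalence comes from an isomorphism $C^\sigma\cong C'$. Finally, the conormal sheaf of $C$ is the kernel of $\OO_X/I_C^2\to\OO_X/I_C$, and by (2) the functor $\Phi$ takes this map to the corresponding map for $C'$.
\end{proof}

\section{Analytic reconstruction}\label{S:analytic}

We now use compact curves for two purposes: to show that $\phi$ is holomorphic when $\sigma$ is the identity, and to show that $\sigma$ is continuous. We then apply both results to autoequivalences of $\Cpt$.

\subsection{Summary of results}\label{S:analytic-summary}

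We keep the notation of Theorem \ref{T:formal}.

\begin{thm}\label{T:woven}
If $X$ is woven and $\Phi$ is $\C$-linear, then $\phi$ is biholomorphic.
\end{thm}

\begin{thm}\label{T:wild}
The following manifolds have no conjugates under wild automorphisms:
\begin{enumerate}
\item the twistor space of any compact oriented hyperbolic $4$-manifold;
\item a certain simply connected compact threefold.
\end{enumerate}
Moreover, for each wild $\sigma$ there is a compact surface with no $\sigma$-conjugate.
\end{thm}

An autoequivalence $\Psi$ of $\Cpt$ or $\Fuj$ preserves the final object $\pt$. It therefore induces bijections of underlying sets $\psi_X:X\to\Psi(X)$, natural in $X$. In Proposition \ref{P:beck} we attach to $\Psi$ an automorphism $\sigma_\Psi$ of $\C$, which equals $\sigma$ whenever $\Psi$ extends $X\mapsto X^\sigma$.

\begin{thm}\label{T:category}
Let $\Psi$ be an autoequivalence of $\Cpt$.
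\begin{enumerate}
\item The automorphism $\sigma_\Psi$ is the identity or complex conjugation.
\item After composing $\Psi$ with complex conjugation if necessary, $\psi_X$ is biholomorphic for every compact manifold $X$ that is a holomorphic image of a closed submanifold of a product of woven manifolds. This includes projective manifolds, twistor spaces, and compact K\"ahler manifolds with vanishing real first Chern class.
\end{enumerate}
\end{thm}

For K\"ahler geometry we have a weaker statement, which still rules out an extension of the Galois action.

\begin{prop}\label{P:kahler}
If $\Psi$ is an autoequivalence of $\Fuj$, then $\sigma_\Psi$ acts on $\overline\Q$ as the identity or as complex conjugation.
\end{prop}

We prove Theorem \ref{T:woven} in Section \ref{S:woven}, Theorem \ref{T:wild} in Sections \ref{S:lines} and \ref{S:nodal}, and the last two statements in Section \ref{S:category}. First we deduce the theorems of the introduction.

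\begin{proof}[Proof of Theorems \ref{T:main-conj} and \ref{T:main-rec}]
In Theorem \ref{T:main-conj}, condition (1) plainly implies the others. Each of (2), (3) and (4) implies (1) by Theorem \ref{T:wild}, and (5) implies (1) by Theorem \ref{T:category}.

The fibers of a twistor space over the underlying real manifold are quasi-lines \cite{ahs,salamon,hklr}. So every $X$ in Theorem \ref{T:main-rec} is woven by Lemma \ref{L:woven}, and Theorem \ref{T:woven} applies. In the hyperbolic case, Theorems \ref{T:formal} and \ref{T:wild} show that any equivalence is linear or antilinear. In the latter case we replace $Y$ by $\overline Y$.
\end{proof}

\subsection{Woven manifolds}\label{S:woven}

Assume here that $\sigma=\id$. The curves of a family in $X$ are sent individually to curves in $Y$, and the main point is that the images again vary holomorphically.

\begin{remark}
The use of moving submanifolds to prove convergence of formal data goes back to the work of Commichau and Grauert \cite{commichau} and Hirschowitz \cite{hirschowitz} on the formal principle. In our setting one must also show that the convergent map agrees with a given bijection, which is not known to be continuous. This is the reason for requiring a common point.
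\end{remark}

Let $D$ be the Douady space of $Y$ \cite{douady}. It represents flat families of closed subspaces of $Y$, and its tangent space at a submanifold is the space of sections of the normal bundle.

\begin{prop}\label{P:converge}
Let $\ms C\subset T\times X$ be a family of smooth curves passing through a common point $x$, and let $0\in T$. Then $t\mapsto[(C_t)']$ is a holomorphic map from a neighborhood of $0$ to $D$.
\end{prop}

\begin{proof}
Put $x'=\phi(x)$ and $s_0=[(C_0)']$. Choose coordinates $w_1,\dots,w_n$ centered at $x'$ in which the smooth curve $(C_0)'$ is the $w_1$-axis. We shall compare two systems of Taylor coefficients at $x'$.

The first comes from the universal family. Over a neighborhood $D_0$ of $s_0$ its fibers are smooth curves, and near $x'$ it is defined by equations
$$w_i=\sum_{k\geq0}c_{ik}w_1^k\qquad(2\leq i\leq n),$$
with $c_{ik}\in\OO(D_0)$ vanishing at $s_0$. A tangent vector $v$ at $s_0$ is a section of the normal bundle of $(C_0)'$ with Taylor expansion $\sum dc_{ik}(v)\,w_1^k\,\partial/\partial w_i$ at $x'$. Since the curve is connected, this expansion vanishes only if $v=0$. Hence finitely many of the $c_{ik}$ define a closed embedding of germs $c:(D,s_0)\to(\C^m,0)$.

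The second comes from $\ms C$. After shrinking $T$, we can parametrize the curves near $x$ by a holomorphic map $\gamma(t,u)$, immersive in $u$, with $\gamma(t,0)=x$. Put $R=\OO(T)$. Composing $\phi_x^{-1}$ with pullback by $\gamma$ gives a homomorphism
$$\C[[w_1,\dots,w_n]]\to R[[u]]$$
that sends each $w_i$ into $uR[[u]]$. The coefficient of $u$ in the image of $w_1$ is nonzero at $t=0$. Shrinking $T$ once more, we make it a unit. The image of $w_1$ can then be used as the variable in place of $u$, and we obtain
\begin{equation}\label{E:b}
w_i=\sum_{k\geq0}b_{ik}w_1^k\qquad(2\leq i\leq n),
\end{equation}
with all $b_{ik}\in R$ and $b_{i0}=0$. By Theorem \ref{T:formal}(2), evaluating \eqref{E:b} at any $t\in T$ gives the equations of the formal germ of $(C_t)'$ at $x'$.

Now let $A_l=\OO_{T,0}/\mathfrak m_0^l$, and let $\ms C_l\subset X_{A_l}$ be the restriction of $\ms C$. Theorem \ref{T:formal}(3) gives subspaces $\ms C_l'\subset Y_{A_l}$. They are flat over $A_l$ and compatible as $l$ varies, because both properties can be checked on completed local rings. They therefore define a local homomorphism
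$$\wh\tau:\OO_{D,s_0}\to\wh\OO_{T,0}.$$
The formal germ of $\ms C'_l$ at $x'$ is given by \eqref{E:b} with coefficients reduced to $A_l$. It follows that $\wh\tau(c_{ik})=b_{ik}$ for all $i$ and $k$.

In particular, $\wh\tau$ takes the components of $c$ to the components of a holomorphic map $b:T\to\C^m$. If a holomorphic germ $h$ vanishes on the subspace $c(D,s_0)$, then the Taylor series of $h\circ b$ is $\wh\tau(h\circ c)=0$. So $b$ factors through a holomorphic germ $\tau:(T,0)\to(D,s_0)$ inducing $\wh\tau$. Represent $\tau$ on a connected neighborhood $T_0$ of $0$ with image in $D_0$. For every $i$ and $k$, the functions $c_{ik}\circ\tau$ and $b_{ik}$ are holomorphic on $T_0$ and have the same Taylor series at $0$. They are thus equal on all of $T_0$.

For $t\in T_0$, the curve with parameter $\tau(t)$ and the curve $(C_t)'$ now have the same formal germ at $x'$. Both are irreducible, so they coincide.
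\end{proof}

\begin{proof}[Proof of Theorem \ref{T:woven}]
Fix $y\in X$, and write it as the intersection of curves $C_1,\dots,C_r$ mobile at $y$, with families $\ms C_j\subset T_j\times X$. Local sections of the submersions $\ms C_j\to X$ give a neighborhood $U$ of $y$ and holomorphic maps $t_j:U\to T_j$ with $t_j(y)=0$ and $z\in C_{j,t_j(z)}$ for all $z\in U$.

By Proposition \ref{P:converge}, after shrinking $U$ the curves $(C_{j,t_j(z)})'$ are the fibers of a closed subspace $G_j\subset U\times Y$. Put $G=\bigcap_jG_j$. The projection $G\to U$ is proper, and its fiber over $y$ is
$$\bigcap_jC_j'=\Big(\bigcap_jC_j\Big)',$$
which is the reduced point $\phi(y)$. Over a smaller $U$ the projection is therefore finite, and then a closed embedding by Nakayama's lemma. It is also surjective, since $(z,\phi(z))\in G$ for all $z$. As $U$ is reduced, it is an isomorphism.

Thus $G$ is the graph of a holomorphic map, and this map is $\phi|_U$. We conclude that $\phi$ is a holomorphic bijection between manifolds, and so is biholomorphic.
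\end{proof}

\subsection{Directions of quasi-lines}\label{S:lines}

We return to arbitrary $\sigma$. The following fact is classical.

\begin{lem}\label{L:dense}
The graph of a wild automorphism is dense in $\C\times\C$.
\end{lem}

\begin{proof}
The closure of the graph is a closed subring containing the diagonal copy of $\Q$ and one of the elements $(i,\pm i)$. It thus contains a subfield $F$ that is the graph of the identity or of complex conjugation. The ring $\C\times\C$ has dimension two over $F$, so the closure is either $F$ or everything. The first alternative is excluded for a wild automorphism.
\end{proof}

\begin{defn}
Given a compact manifold $X$, a closed analytic subset $B$ and a point $x\notin B$, let $\Dir_x(X,B)\subset\PP(T_xX)$ be the set of tangent directions of the quasi-lines that pass through $x$ and are disjoint from $B$.
\end{defn}

\begin{prop}\label{P:directions}
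If some $\Dir_x(X,B)$ is neither empty nor dense in the classical topology, then $X$ has no conjugate under a wild automorphism.
\end{prop}

\begin{proof}
We first observe that the sets $\Dir_x(X,B)$ are open, on any compact manifold. Indeed, for a quasi-line the bundle $N(-x)$ is trivial. By Remark \ref{R:kodaira}, the tangent direction at $x$ gives a local isomorphism from the base of its family to $\PP(T_xX)$. Nearby members of the family are again quasi-lines disjoint from $B$.

Now let $\Phi:\Coh(X)\to\Coh(Y)$ be a $\sigma$-linear equivalence. By Theorem \ref{T:formal}(4), applied to $\Phi$ and a quasi-inverse, $C\mapsto C'$ is a bijection between quasi-lines. The map $\phi_x$ induces a $\sigma$-linear bijection $\lambda:T_xX\to T_{\phi(x)}Y$, which in suitable bases is $\sigma$ on each coordinate. By Theorem \ref{T:formal}(2), it carries $\Dir_x(X,B)$ onto $\Dir_{\phi(x)}(Y,B')$. The latter set is therefore nonempty, and it is open by the first paragraph.

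If $\sigma$ is wild, the graph of $\lambda$ is dense by Lemma \ref{L:dense}. We can then find a vector $v$ with direction outside the closure of $\Dir_x(X,B)$ such that $\lambda(v)$ has direction in $\Dir_{\phi(x)}(Y,B')$. This is a contradiction.
\end{proof}

We recall the twistor space of hyperbolic $4$-space. Identify $\C^4$ with $\HH^2$, where $\HH$ denotes the quaternions. The form $h(q_1,q_2)=|q_1|^2-|q_2|^2$ is Hermitian of signature $(2,2)$. Put
$$\Omega=\{[v]\in\PP^3: h(v)>0\}.$$
Sending $[v]$ to the quaternionic line $v\HH$ fibers $\Omega$ over the ball $H^4$ of positive quaternionic lines, and the fibers are lines in $\PP^3$. In particular, $\Omega$ is simply connected. The group $\mathrm{Sp}(1,1)/\{\pm1\}$ acts holomorphically on $\Omega$, and acts on $H^4$ as the group of orientation-preserving hyperbolic isometries. The twistor space of a compact oriented hyperbolic manifold $\Gamma\backslash H^4$ is $\Gamma\backslash\Omega$.

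\begin{proof}[Proof of Theorem \ref{T:wild}(1) and (2)]
Let $\Gamma\subset\mathrm{Sp}(1,1)/\{\pm1\}$ be any cocompact lattice, and let $\Omega^\circ\subset\Omega$ be the open set on which it acts freely. Let $X\to\Gamma\backslash\Omega$ be a resolution of singularities that is an isomorphism over $\Gamma\backslash\Omega^\circ$. The complement $B$ of this open set in $X$ is analytic, since the fixed loci form a locally finite family of linear sections of $\Omega$.

Choose $[v]\in\Omega$ over a point of $H^4$ with trivial stabilizer, and let $x\in X$ be its image. The fiber through $[v]$ embeds in $X\setminus B$ as a quasi-line, so $\Dir_x(X,B)$ is nonempty.

Conversely, a quasi-line in $X\setminus B$ through $x$ is simply connected, so it lifts to a quasi-line in $\Omega$ through $[v]$. A smooth rational curve of degree $d$ in $\PP^3$ has normal bundle of degree $4d-2$, so the lift is a line. The lines through $[v]$ are parametrized by the points $[w]\in\PP(v^\perp)$, and such a line can lie in $\Omega$ only if $h(w)>0$. As $h$ has signature $(1,2)$ on $v^\perp$, the nonempty open set $\{h<0\}$ is disjoint from $\Dir_x(X,B)$. Proposition \ref{P:directions} shows that $X$ has no wild conjugate.

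Taking $\Gamma$ torsion-free proves (1). For (2), take $\Gamma$ to be the orientation-preserving subgroup of the reflection group of the compact right-angled $120$-cell. It is generated by the products of reflections in pairs of adjacent facets. Each such product fixes a point of $H^4$, and hence a point of the projective line above it. The quotient of a simply connected manifold by a properly discontinuous group generated by elements with fixed points is simply connected \cite{armstrong}. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{kollar}. Thus $X$ is simply connected.
\end{proof}

\subsection{Nodal curves on surfaces}\label{S:nodal}

On surfaces we use a single curve that cannot move. Let $C$ be a rational curve whose only singularity is one node, lying on a smooth surface with $C^2=0$. Its conormal bundle is trivial on the normalization. It is therefore given by a gluing constant $\mu(C)\in\C^\ast$, well defined up to inversion. By Theorem \ref{T:formal}(4), the curve $C'$ is of the same kind, and
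\begin{equation}\label{E:mu}
\mu(C')=\sigma(\mu(C))^{\pm1}.
\end{equation}

We use the following results of Enoki \cite{enoki}. For $n\geq1$, $0<|\alpha|<1$ and $t\in\C^n$, there is a minimal surface $S_{n,\alpha,t}$ of class VII with $b_2=n$ and algebraic dimension zero. It contains a cycle $D_{n,\alpha,t}$ of $n$ rational curves, which for $n=1$ is a curve with one node. It has an infinite cyclic covering, with deck transformation $g$, on which the preimage of the cycle is an infinite chain. This chain is the divisor of a holomorphic function $w$ with $g^\ast w=\alpha w$. Conversely, if a minimal surface of class VII with $b_2>0$ carries a nonzero divisor of self-intersection zero, then the surface is some $S_{n,\alpha,t}$ and the divisor is a multiple of $D_{n,\alpha,t}$.

The function $w$ trivializes the conormal bundle of the chain, so $\mu(D_{1,\alpha,t})=\alpha^{\pm1}$.

\begin{lem}\label{L:enoki}
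Let $S$ be a minimal compact surface of algebraic dimension zero, and let $C\subset S$ be a rational curve with one node and $C^2=0$. Then $|\mu(C)|\neq1$.
\end{lem}

\begin{proof}
By the classification of surfaces \cite{bhpv}, $S$ is a torus, a K3 surface, or of class VII. A torus contains no rational curves. On a K3 surface, Riemann--Roch would make $C$ move in a pencil. A surface of class VII with $b_2=0$ and algebraic dimension zero that contains a curve is a Hopf surface; it is covered by $\C^2\setminus\{0\}$, and again contains no rational curves. So $S$ is of class VII with $b_2>0$. Since $C$ is irreducible, Enoki's theorem gives $C=D_{1,\beta,t}$ for some $0<|\beta|<1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:wild}]
Let $\sigma$ be wild. If $\sigma^{-1}$ mapped the unit circle into itself, it would map the numbers $u+u^{-1}$ with $|u|=1$ into $\R$. These fill an interval, so $\sigma^{-1}$ would map $\R$ into $\R$ and hence fix it pointwise. This is impossible. There is therefore an $\alpha$ with $|\alpha|\neq1$ and $|\sigma(\alpha)|=1$, and after inverting we may assume $|\alpha|<1$.

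Let $X=S_{1,\alpha,0}$ and $C=D_{1,\alpha,0}$, and suppose that $Y$ is a $\sigma$-conjugate of $X$. By Theorem \ref{T:formal}, $Y$ is a smooth compact surface whose curves correspond bijectively to those of $X$, with $(-1)$-curves corresponding to $(-1)$-curves. So $Y$ is minimal. It has algebraic dimension zero, since for a compact surface this is equivalent to having finitely many curves \cite{bhpv}. But $|\mu(C')|=1$ by \eqref{E:mu}, contradicting Lemma \ref{L:enoki}.
\end{proof}

\subsection{Categories of compact spaces}\label{S:category}

To pass from spaces to sheaves we use Beck's description of modules as group objects \cite{beck}, as van Dobben de Bruyn \cite{vddb} does for schemes.

\begin{prop}\label{P:beck}
Let $\Psi$ be an autoequivalence of $\Cpt$ or of $\Fuj$. There is an automorphism $\sigma_\Psi$ of $\C$ such that every manifold $X$ in the category admits a $\sigma_\Psi$-linear equivalence $\Coh(X)\to\Coh(\Psi(X))$ whose associated bijection is $\psi_X$. If $\Psi$ extends $X\mapsto X^\sigma$, then $\sigma_\Psi=\sigma$.
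\end{prop}

\begin{proof}
Consider the diagrams $X\to X_1\to X$ whose composite is the identity and whose first arrow is bijective on points. The category of these diagrams is carried by $\Psi$ to the corresponding category for $\Psi(X)$. By the analytic spectrum, it is opposite to the category of augmented $\OO_X$-algebras $\OO_X\oplus I$ with $I$ coherent and nilpotent.

In the latter category the square of $\OO_X\oplus I$ is $\OO_X\oplus I\oplus I$, with the two copies of $I$ annihilating each other. The unit axiom forces a group law to be addition on $I\oplus I$, and addition is an algebra map exactly when $I^2=0$. So the objects admitting a group structure are the split square-zero extensions, and they form a full subcategory equivalent to $\Coh(X)$. We write $X[F]$ for the space attached to $F\in\Coh(X)$. We have obtained equivalences $\Phi_X:\Coh(X)\to\Coh(\Psi(X))$ with $\Psi(X[F])\cong\Psi(X)[\Phi_XF]$.

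Let $\sigma_\Psi$ be the automorphism for which $\Phi_{\pt}$ is linear. It depends only on the action of $\Psi$ on finite schemes, which gives the last assertion.

Finally, let $x:\pt\to X$ be a point and $V$ a finite-dimensional vector space. A morphism $X[x_\ast V]\to W$ consists of a morphism $f:X\to W$ and a derivation $\OO_{W,f(x)}\to V$. Thus $X[x_\ast V]$ is the pushout of $X\leftarrow\pt\to\pt[V]$. Since $\Psi$ preserves pushouts,
$$\Phi_X\circ x_\ast\cong\psi_X(x)_\ast\circ\Phi_{\pt}.$$
On objects, this identifies the bijection of $\Phi_X$ with $\psi_X$. On scalars, it identifies the automorphism of $\Phi_X$ with $\sigma_\Psi$.
\end{proof}

In particular, $\Psi$ takes manifolds to manifolds of the same dimension, by Theorem \ref{T:formal}.

\begin{proof}[Proof of Theorem \ref{T:category}]
Part (1) follows from Proposition \ref{P:beck} and Theorem \ref{T:wild}(1). For (2) we may then assume that $\sigma_\Psi=\id$, so that $\psi_X$ is biholomorphic for woven $X$ by Theorem \ref{T:woven}.

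Let $W$ be a closed submanifold of a product of woven manifolds $X_j$, with projections $p_j:W\to X_j$. Each composite $p_j\circ\psi_W^{-1}=\psi_{X_j}^{-1}\circ\Psi(p_j)$ is holomorphic. So $\psi_W^{-1}$ is a holomorphic bijection between manifolds, and is biholomorphic.

Next let $f:W\to X$ be a surjection onto a manifold. The graph of $\psi_X$ is the image of the holomorphic map $(f,\Psi(f)\circ\psi_W):W\to X\times\Psi(X)$. It is thus a compact analytic set mapping bijectively to the normal space $X$. Hence $\psi_X$ is holomorphic, and again biholomorphic.

It remains to check the listed examples. Projective manifolds embed in projective spaces, and twistor spaces are woven. A compact hyperk\"ahler manifold is a fiber of its twistor space over $\PP^1$. This covers complex tori of even dimension, and any torus embeds in its square. By the Beauville--Bogomolov decomposition \cite{beauville}, a compact K\"ahler manifold with vanishing real first Chern class is covered by a product of a torus, hyperk\"ahler manifolds and projective manifolds.
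\end{proof}

The last proof uses tori with multiplication by number fields that need not be CM fields, of the kind that appear in Voisin's work on the Kodaira problem \cite{voisin}.

\begin{proof}[Proof of Proposition \ref{P:kahler}]
Write $\sigma=\sigma_\Psi$, and let $\kappa$ be complex conjugation. Let $K\subset\C$ be a totally imaginary number field of degree $2g$, with ring of integers $O_K$, and let $a\in O_K$ generate $K$. Let $S$ be a set of embeddings $K\to\C$ containing exactly one from each conjugate pair. Then $E=\C^S/O_K$ is a complex torus, and $a$ acts on its tangent space with the $g$ distinct eigenvalues $s(a)$, $s\in S$.

The compact manifold $\Psi(E)$ is a group object, so it is a torus of dimension $g$. Tangent vectors at the origin are pointed maps from $\pt[\C]$, and scalars act through the endomorphisms of $\pt[\C]$. Hence $\Psi(a)$ has eigenvalues $\sigma s(a)$, $s\in S$, on the tangent space. These numbers and their complex conjugates are the roots of the characteristic polynomial of $\Psi(a)$ on $H_1(\Psi(E),\Q)$. That polynomial is rational of degree $2g$ and has a root in common with the minimal polynomial of $a$, so the two agree. Its roots are therefore distinct, and $\sigma S$ contains no conjugate pair.

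Let $s$ be the inclusion of $K$, and put $s'=\sigma^{-1}\kappa\sigma s$. Then $s'\neq s$, because $K$ is totally imaginary. If $s'\neq\kappa s$, we could choose $S$ to contain both $s$ and $s'$, and $\sigma S$ would contain the conjugate pair $\sigma s$, $\kappa\sigma s$. So $s'=\kappa s$. Letting $K$ vary, we see that $\sigma$ commutes with $\kappa$ on $\overline\Q$. It then preserves the field $\overline\Q\cap\R$, which has no nontrivial automorphisms.
\end{proof}

\subsection{Counterexamples and remaining questions}

We close by indicating the limits of these results.

(1) Linearity cannot be dropped from Theorem \ref{T:woven}. Serre \cite{serre} constructed conjugate projective manifolds that are not homeomorphic. They are woven by Lemma \ref{L:woven}, and their categories of coherent sheaves are equivalent.

(2) The hypothesis that $X$ is woven cannot be dropped either, in view of Verbitsky's generic K3 surfaces and tori. These manifolds are nevertheless preserved, up to complex conjugation, by every autoequivalence of $\Cpt$, because they lie in twistor spaces. The category of spaces thus retains information about them that their own sheaves do not.

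(3) Theorem \ref{T:woven} reconstructs the manifold and the action of $\Phi$ on points. It does not assert that the functor $\Phi$ is isomorphic to $\phi_\ast$ followed by a twist. Likewise, Theorem \ref{T:category}(2) covers only the stated class of manifolds, and we do not know whether every autoequivalence of $\Cpt$ is isomorphic to the identity or to complex conjugation. For $\Fuj$, we do not know whether a wild automorphism fixing $\overline\Q$ can occur.

\end{document}
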